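\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\pc}{\widehat{\mathcal C}}
\newcommand{\xc}{\mathbb X\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\ctr}{\mathbf{ctr}}
\newcommand{\otv}{\otimes_{\mathcal V}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\rep}{\Fun(\xc^{\op},\cV)}
\newcommand{\zrel}{Z(\cC\hookrightarrow\pc)}
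\newcommand{\pair}[1]{\langle #1\rangle}

\title{Tube Category, Partial Trace and Drinfeld Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cC$ be a rigid monoidal category enriched over a strongly concrete cosmos $\cV$, let $\xc$ be its tube category, and let $\pc=\Fun(\cC^\op,\cV)$. A theorem of Lan states that $Z(\cC)\hookrightarrow\rep\cong\zrel\hookrightarrow Z(\pc)$. We give a short proof based on the nondegeneracy of the partial trace: every natural functional on local tensors is the partial trace against a unique morphism. For a representation of $\xc$, these morphisms are the inverses of a half-braiding. Uniqueness turns each axiom of a representation into an equivalent axiom of a half-braiding, so both directions of the equivalence are proved at once.
\end{abstract}

\section{Introduction}

The Drinfeld center $Z(\cC)$ of a monoidal category $\cC$ describes, in topological holography, the 2+1D bulk of a 1+1D system with symmetry $\cC$. A standard way to compute it goes through Ocneanu's tube algebra~\cite{Ocn}. Ref.~\cite{PSV} matches the representations of this algebra with unitary half-braidings for rigid $C^*$-tensor categories. Refs.~\cite{HK,Har} replace the algebra by a tube category, for spherical fusion $\cC$.

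Lan~\cite{Lan} defined the tube category $\xc$ of an arbitrary rigid monoidal enriched category by the coend
\[ \xc(a,b)=\int^x\cC(ax^{RR},xb), \]
and interpreted its morphisms as fixed-point local tensors of matrix product operators. The purpose of this work is a simpler proof of the main theorem of that paper:

\begin{theorem}\label{thm.main}
Suppose that $\cV$ is a strongly concrete, bicomplete, closed symmetric monoidal category, and that $\cC$ is a rigid monoidal $\cV$-category. Give $\pc=\Fun(\cC^\op,\cV)$ the Day convolution product. Then there are fully faithful $\cV$-functors
\[ Z(\cC)\hookrightarrow\rep\cong\zrel\hookrightarrow Z(\pc), \]
the middle one being an equivalence. Their composite is braided and lifts the Yoneda embedding $\cC\hookrightarrow\pc$.
\end{theorem}

The proof shows that the middle and the last functors are in fact isomorphisms of $\cV$-categories, and it identifies the image of the first.

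The earlier arguments follow two routes. The proof in~\cite{Lan} constructs a functor in each direction between $\rep$ and $\zrel$; one must check that each is well defined, and then that the two are inverse. The other route is older and uses monads. For rigid $\cC$, Day and Street~\cite{DS} had already presented $Z(\pc)$ as a functor category on a Kleisli category. Pastro and Street~\cite{PS} obtained a related presentation from the modules of Tambara~\cite{Tam}; see also~\cite{LF}, the treatment of finite tensor categories in~\cite{KST}, and the recent generalization to module categories in~\cite{YBWL}. To reach Theorem~\ref{thm.main} on this route, one constructs a monad, compares its modules with half-braidings, compares its modules with presheaves on the Kleisli category, and compares that category with $\xc$.

Our proof uses no monad or intermediate category, and it does not construct a second functor. It imitates the fact that a linear functional on matrices equals $\Tr(\delta\,\cdot)$ for a unique matrix $\delta$. In the same way, any representation $F$ of $\xc$ acts on a local tensor $h$ by
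\[ F(\pi_xh)(\varphi)=\Tr_x\big(\delta_x\circ(\id_x\otimes\varphi)\circ h\big) \]
for unique morphisms $\delta_x$ (Lemma~\ref{lem.key}). Because of uniqueness, cyclicity of the trace makes the coend relation \emph{equivalent} to naturality of $\delta$. Likewise, the rule $\Tr_{xy}=\Tr_x\Tr_y$ makes functoriality of $F$ \emph{equivalent} to the hexagon equation.

Only this organization of the proof is claimed as new. Letting a tube act by closing a strand around a half-braiding is the usual construction~\cite{PSV,Har,Lan}. Fixing a presheaf on $\cC$ and classifying its extensions to the tube category is the viewpoint of~\cite{Har}. The mate $\delta'$ in the proof of Lemma~\ref{lem.key} is the form a half-braiding takes in the monadic approach~\cite{DS,BV}. We prove everything we need from these sources. Apart from the elementary calculus of duals, the only results we quote are the Yoneda lemma and Day's construction of the convolution product.

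The paper is arranged as follows. Section~\ref{sec.pre} fixes the conventions. Section~\ref{sec.tr} recalls $\xc$ and proves that the partial trace is nondegenerate. Section~\ref{sec.emb} compares the three centers, and Section~\ref{sec.equ} proves $\rep\cong\zrel$.

\section{Preliminaries}\label{sec.pre}

We write $\circ$ for composition and use juxtaposition for the tensor product, both of objects and of morphisms. Inside a tensor product of morphisms an object stands for its identity, so that $x\varphi=\id_x\otimes\varphi$. The right dual $x^R$ comes with $\ev_x:xx^R\to\one$ and $\coev_x:\one\to x^Rx$, and $x$ is a right dual of its left dual $x^L$. Associators, unitors and the canonical isomorphisms $(xy)^R\cong y^Rx^R$, $\one^R\cong\one$ are suppressed.

\begin{definition}[Strongly concrete cosmos]
A \emph{cosmos} $\cV$ is a bicomplete closed symmetric monoidal category, with tensor product $\otv$. An \emph{element} of $W\in\cV$ is a map from the tensor unit to $W$. The cosmos is \emph{strongly concrete} if parallel maps that agree on all elements are equal.
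\end{definition}

We fix such a $\cV$ and a rigid monoidal $\cV$-category $\cC$. As usual, $\cC$ is small relative to the limits and colimits of $\cV$. By currying, maps out of $W_1\otv\cdots\otv W_n$ are determined by their values on tuples of elements. Functoriality, naturality and dinaturality can therefore be checked on elements.

We use two standard results about $\pc=\Fun(\cC^\op,\cV)$.
\begin{enumerate}
\item \emph{Yoneda lemma}~\cite[Section 2.4]{Kel}. The embedding $\cC\hookrightarrow\pc$ is fully faithful and $\pc(b,H)\cong H(b)$. For $W\in\cV$, families $\cC(a,b)\otv W\to H(a)$ natural in $a$ correspond bijectively to maps $W\to H(b)$, by evaluation at $\id_b$.
\item \emph{Day convolution}~\cite{Day,IK}. The $\cV$-category $\pc$ is monoidal, the Yoneda embedding is strong monoidal, and tensoring with an object on either side has a right adjoint.
\end{enumerate}
We thus treat $\cC$ as a full monoidal subcategory of $\pc$, and an element $\varphi\in H(b)$ as a morphism $\varphi:b\to H$. No formula for the convolution is needed.

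\begin{lemma}[Density]\label{lem.den}
Let $\Phi,\Psi:\pc\to\pc$ be functors of the form $G\mapsto AGB$, with $A,B\in\pc$.
\begin{enumerate}
\item Morphisms $k:\Phi(G)\to K$ correspond bijectively to families of maps $G(b)\to\pc(\Phi(b),K)$ in $\cV$ natural in $b\in\cC$, via $\varphi\mapsto k\circ\Phi(\varphi)$.
\item A natural transformation $\theta:\Phi|_\cC\Rightarrow\Psi|_\cC$ extends uniquely to $\Phi\Rightarrow\Psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi^*$ be right adjoint to $\Phi$. Morphisms $\Phi(G)\to K$ correspond to morphisms $G\to\Phi^*K$, and $(\Phi^*K)(b)\cong\pc(\Phi(b),K)$. This proves the first claim.

An extension of $\theta$ must satisfy $\theta_G\circ\Phi(\varphi)=\Psi(\varphi)\circ\theta_b$ for all $\varphi:b\to G$. By the first claim exactly one $\theta_G$ does so, and for $G\in\cC$ it is the given one. For $\alpha:G\to G'$, both $\theta_{G'}\circ\Phi(\alpha)$ and $\Psi(\alpha)\circ\theta_G$ become $\Psi(\alpha\circ\varphi)\circ\theta_b$ after precomposition with $\Phi(\varphi)$, so they are equal.
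\end{proof}

\begin{definition}[Centers]
Let $\cC\hookrightarrow\cD$ be a full monoidal subcategory. An object of the \emph{relative center} $Z(\cC\hookrightarrow\cD)$ is an object $H\in\cD$ with a \emph{half-braiding}: isomorphisms $\gamma_x:Hx\to xH$, natural in $x\in\cC$, obeying the hexagon equation
\[ \gamma_{xy}=(x\gamma_y)\circ(\gamma_xy). \]
The hom-object from $(H,\gamma)$ to $(K,\gamma')$ is the subobject of $\cD(H,K)$ cut out by the equations $(x\alpha)\circ\gamma_x=\gamma'_x\circ(\alpha x)$. The tensor product of these two objects is $HK$ with half-braiding $(\gamma_xK)\circ(H\gamma'_x)$. The \emph{Drinfeld center} is $Z(\cD)=Z(\cD\hookrightarrow\cD)$, with braiding $\gamma_K:HK\to KH$.
\end{definition}

\begin{remark}\label{rem.hom}
Here ``cut out by equations'' means a joint equalizer $E\subset P$ in $\cV$. Since equations can be checked on elements, a map $W\to P$ factors through $E$ exactly when it sends elements of $W$ to elements of $E$. Two such subobjects of $P$ with the same elements are therefore equal. Each of the four categories in Theorem~\ref{thm.main} has hom-objects of this kind inside those of $\pc$, with the inherited composition. To compare them as $\cV$-categories it is thus enough to compare objects and ordinary morphisms.
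\end{remark}

\section{Local tensors, tube category $\xc$ and partial trace}\label{sec.tr}

Following~\cite{Lan}, a morphism $f:ax^{RR}\to xb$ in $\cC$ is called a \emph{local tensor} on the site $x$. Its \emph{contraction} with $g:by^{RR}\to yc$ is
\[ \ctr(f,g):=(xg)\circ(fy^{RR}):\ a(xy)^{RR}\to xyc. \]

\begin{definition}[Tube category~\cite{Lan}]
The $\cV$-category $\xc$ has the objects of $\cC$ and the hom-objects $\xc(a,b)=\int^x\cC(ax^{RR},xb)$, with coprojections $\pi_x$. Composition is determined by $\pi_y(g)\circ\pi_x(f)=\pi_{xy}(\ctr(f,g))$, and the identities are $\pi_\one(\id_a)$. The functor $L:\cC\to\xc$ fixes objects and sends $s$ to $\pi_\one(s)$.
\end{definition}

A \emph{representation} of $\xc$ is an object $F$ of $\rep$, and its underlying presheaf is $FL\in\pc$. The hom-object from $F$ to $F'$ is cut out of $\pc(FL,F'L)$ by the equations of naturality over $\xc$, as required in Remark~\ref{rem.hom}.

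\begin{definition}[Partial trace]
For $x\in\cC$ and $k:Ax^{RR}\to Bx$ in $\pc$, put
\[ \Tr_x(k):=(B\,\ev_x)\circ(kx^R)\circ(A\,\coev_{x^R}):\ A\to B. \]
\end{definition}

No pivotal structure is involved. The partial trace obeys the familiar rules (cf.~\cite{JSV}), for all morphisms of the appropriate types and all $G\in\pc$:
\begin{gather}
t\circ\Tr_x(k)\circ s=\Tr_x\big((tx)\circ k\circ(sx^{RR})\big),\qquad G\Tr_x(k)=\Tr_x(Gk),\label{eq.nat}\\
\Tr_x\big(k\circ(Ap^{RR})\big)=\Tr_y\big((Bp)\circ k\big)\qquad(p:x\to y,\ \ k:Ay^{RR}\to Bx),\label{eq.cyc}\\
\Tr_\one(k)=k,\qquad\Tr_{xy}(k)=\Tr_x(\Tr_y(k)).\label{eq.mul}
\end{gather}
Indeed, \eqref{eq.nat} is functoriality of the tensor product. Equation~\eqref{eq.cyc} follows from the relations $(p^{RR}x^R)\circ\coev_{x^R}=(y^{RR}p^R)\circ\coev_{y^R}$ and $\ev_x\circ(xp^R)=\ev_y\circ(py^R)$ for dual morphisms. Equation~\eqref{eq.mul} holds because the evaluation and coevaluation of a tensor product are the nested ones.

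The following lemma is the key to the proof.

\begin{lemma}[Nondegeneracy]\label{lem.key}
Let $x,y\in\cC$ and $H,K\in\pc$. For $\delta:xH\to Ky$, define
\[ \pair\delta(h,\varphi):=\Tr_y\big(\delta\circ(x\varphi)\circ h\big)\in K(a),\qquad h:ay^{RR}\to xb,\quad\varphi\in H(b). \]
Then $\delta\mapsto\pair\delta$ is a bijection onto the set of families $T:\cC(ay^{RR},xb)\otv H(b)\to K(a)$ in $\cV$ that are natural in $a$ and $b$, in the sense that
\[ T(h\circ(sy^{RR}),\varphi)=T(h,\varphi)\circ s,\qquad T((xt)\circ h,\varphi)=T(h,\varphi\circ t). \]
\end{lemma}
\begin{proof}
Duality gives natural isomorphisms
\begin{align*}
\cC(ay^{RR},xb)&\cong\cC(a,xby^R),& h&\mapsto h'=(hy^R)\circ(a\,\coev_{y^R}),\\
\pc(xH,Ky)&\cong\pc(xHy^R,K),& \delta&\mapsto\delta'=(K\,\ev_y)\circ(\delta y^R),
\end{align*}
and by definition $\pair\delta(h,\varphi)=\delta'\circ(x\varphi y^R)\circ h'$. By the Yoneda lemma, the families natural in $a$ are those of the form $T(h,\varphi)=\theta_b(\varphi)\circ h'$, for unique maps $\theta_b:H(b)\to K(xby^R)$. Naturality of $T$ in $b$ is naturality of $\theta$. By Lemma~\ref{lem.den}(1), the natural $\theta$ are those of the form $\theta_b(\varphi)=\delta'\circ(x\varphi y^R)$, for a unique $\delta'$.
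\end{proof}

\section{The embeddings $Z(\cC)\hookrightarrow\zrel\hookrightarrow Z(\pc)$}\label{sec.emb}

The tube category plays no part in this section. The argument is the standard one by density, as in~\cite[Section 2]{PS}.

\begin{theorem}\label{thm.emb}
$Z(\cC)$ is the full monoidal subcategory of $\zrel$ on the pairs $(z,\gamma)$ with $z\in\cC$. Restriction of half-braidings is an isomorphism of monoidal $\cV$-categories $Z(\pc)\to\zrel$. The resulting embedding $Z(\cC)\hookrightarrow Z(\pc)$ is braided and lifts the Yoneda embedding.
\end{theorem}
\begin{proof}
The first claim holds because $\cC$ is a full monoidal subcategory of $\pc$.

Let $(H,\gamma)\in\zrel$. By Lemma~\ref{lem.den}(2), $\gamma$ extends uniquely to a natural transformation $\tilde\gamma_G:HG\to GH$ for $G\in\pc$. By uniqueness, the extension of $\gamma^{-1}$ is inverse to $\tilde\gamma$. The two sides of the hexagon equation, $HGG'\to GG'H$, are natural in $G$ and $G'$ and agree for $G,G'\in\cC$. Uniqueness, applied to each variable in turn, shows that they always agree. In the same way, the equation $(G\alpha)\circ\tilde\gamma_G=\tilde\gamma'_G\circ(\alpha G)$ holds for all $G\in\pc$ once it holds for all $G\in\cC$. Restriction is therefore bijective on objects and, by Remark~\ref{rem.hom}, an isomorphism on hom-objects. It preserves tensor products by their definition.

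The embedding sends $(z,\gamma)$ to $(z,\tilde\gamma)$ and is the Yoneda embedding on underlying objects and morphisms. It is braided because $\tilde\gamma_{z'}=\gamma_{z'}$ for $z'\in\cC$.
\end{proof}

\section{The equivalence $\rep\cong\zrel$}\label{sec.equ}

We first recall that rigidity makes the invertibility of a half-braiding automatic (cf.~\cite{DPS}).

\begin{lemma}\label{lem.inv}
A family $\delta_x:xH\to Hx$, $x\in\cC$, is the inverse of a half-braiding if and only if
\begin{equation}\label{eq.delta}
(Hp)\circ\delta_x=\delta_y\circ(pH)\ \ \text{for }p:x\to y,\qquad
\delta_\one=\id_H,\qquad
\delta_{xy}=(\delta_xy)\circ(x\delta_y).
\end{equation}
\end{lemma}
\begin{proof}
For invertible $\delta$, the first and third equations are naturality and the hexagon equation for $\delta^{-1}$, and the third at $x=y=\one$ implies the second. It remains to deduce invertibility from \eqref{eq.delta}. Let $u=x^L$, with evaluation $e:ux\to\one$ and coevaluation $n:\one\to xu$. Put $\gamma_x=(xHe)\circ(x\delta_ux)\circ(nHx)$. By \eqref{eq.delta} and the zigzag identity,
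\begin{align*}
\gamma_x\circ\delta_x&=(xHe)\circ(x\delta_{ux})\circ(nxH)=(xeH)\circ(nxH)=\id_{xH},\\
\delta_x\circ\gamma_x&=(Hxe)\circ(\delta_{xu}x)\circ(nHx)=(Hxe)\circ(Hnx)=\id_{Hx}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm.equ}
There is an isomorphism of $\cV$-categories $\zrel\cong\rep$. It sends $(H,\gamma)$ to the representation $F$ with $FL=H$ and
\begin{equation}\label{eq.action}
F(\pi_xh)(\varphi)=\Tr_x\big(\gamma_x^{-1}\circ(x\varphi)\circ h\big).
\end{equation}
\end{theorem}
\begin{proof}
Fix $H\in\pc$. A representation $F$ with $FL=H$ amounts to maps
\[ T_x:\cC(ax^{RR},xb)\otv H(b)\to H(a),\qquad T_x(h,\varphi)=F(\pi_xh)(\varphi), \]
subject to three conditions:
\begin{align}
T_x(h\circ(ap^{RR}),\varphi)&=T_y((pb)\circ h,\varphi)\qquad(p:x\to y,\ \ h:ay^{RR}\to xb),\tag{a}\\
T_\one(s,\varphi)&=\varphi\circ s,\tag{b}\\
T_{xy}(\ctr(f,g),\varphi)&=T_x(f,T_y(g,\varphi)).\tag{c}
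\end{align}
Condition (a) says that the $T_x$ descend to the coend. Condition (b) says that $FL=H$, and includes preservation of identities. Condition (c) says that $F$ preserves composition, since the maps $\pi_x\otv\pi_y$ are jointly epic in the closed category $\cV$.

Given (b), the cases $x=\one$ and $y=\one$ of (c) say that each $T_x$ is natural in $a$ and $b$. By Lemma~\ref{lem.key}, $T_x=\pair{\delta_x}$ for a unique $\delta_x:xH\to Hx$. So let $\delta_x:xH\to Hx$ be an arbitrary family and put $T_x=\pair{\delta_x}$. We show that (a), (b), (c) are respectively equivalent to the three equations \eqref{eq.delta}.
\begin{itemize}
\item The left side of (a) is $\pair{(Hp)\circ\delta_x}(h,\varphi)$ by \eqref{eq.cyc}, and the right side is $\pair{\delta_y\circ(pH)}(h,\varphi)$. By Lemma~\ref{lem.key}, (a) holds if and only if $(Hp)\circ\delta_x=\delta_y\circ(pH)$.
\item Condition (b) reads $\pair{\delta_\one}=\pair{\id_H}$. It holds if and only if $\delta_\one=\id_H$.
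\item By \eqref{eq.nat} and \eqref{eq.mul}, the right side of (c) is
\[ \Tr_x\Tr_y\big((\delta_xy)\circ(x\delta_y)\circ(xy\varphi)\circ(xg)\circ(fy^{RR})\big)
=\pair{(\delta_xy)\circ(x\delta_y)}(\ctr(f,g),\varphi). \]
Every $h:ax^{RR}y^{RR}\to xyc$ is a contraction, by bending a leg as in~\cite[Section 3]{Lan}: with $b=ycy^R$, $f=(hy^R)\circ(ax^{RR}\coev_{y^R})$ and $g=yc\,\ev_{y^R}$, the zigzag identity gives $\ctr(f,g)=h$. By Lemma~\ref{lem.key}, (c) holds if and only if $\delta_{xy}=(\delta_xy)\circ(x\delta_y)$.
\end{itemize}
Together with Lemma~\ref{lem.inv}, this shows that \eqref{eq.action} is a bijection on objects.

Now let $F,F'$ correspond to $\delta$ on $H$ and $\varepsilon$ on $K$. A morphism $\alpha:H\to K$ is natural over $\xc$ exactly when $\alpha\circ\pair{\delta_x}(h,\varphi)=\pair{\varepsilon_x}(h,\alpha\circ\varphi)$ for all $x,h,\varphi$. By \eqref{eq.nat}, this reads
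\[ \pair{(\alpha x)\circ\delta_x}=\pair{\varepsilon_x\circ(x\alpha)}. \]
By Lemma~\ref{lem.key}, it is equivalent to $(\alpha x)\circ\delta_x=\varepsilon_x\circ(x\alpha)$, which says that $\alpha$ is a morphism in $\zrel$. The hom-objects then agree by Remark~\ref{rem.hom}.
\end{proof}

\begin{corollary}
Theorem~\ref{thm.main} holds. The essential image of $Z(\cC)$ in $\rep$ consists of those $F$ for which $FL$ is representable.
\end{corollary}
\begin{proof}
Define $Z(\cC)\hookrightarrow\rep$ as the inclusion of Theorem~\ref{thm.emb} followed by the isomorphism of Theorem~\ref{thm.equ}. The composite in Theorem~\ref{thm.main} is then the braided embedding $Z(\cC)\hookrightarrow Z(\pc)$ of Theorem~\ref{thm.emb}. The last claim follows because the underlying presheaf of the half-braiding attached to $F$ is $FL$, and half-braidings can be transported along isomorphisms.
\end{proof}

\begin{remark}
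Our first embedding is the functor $Y$ of~\cite[Section 4]{Lan}. That functor is given by \eqref{eq.action} with $(\ev_x\,z)\circ(x\gamma_{x^R})$ in place of $(z\,\ev_x)\circ(\gamma_x^{-1}x^R)$. The two morphisms are equal, since the hexagon equation and naturality give
\[ (\ev_x\,z)\circ(x\gamma_{x^R})\circ(\gamma_xx^R)=(\ev_x\,z)\circ\gamma_{xx^R}=z\,\ev_x. \]
\end{remark}

\end{document}
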